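\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bc}{\mathcal{B}^{\circ}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cond}{\mathfrak{c}}
\newcommand{\val}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Bangles and bracelets for closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bangles and bracelets are known to be bases of the cluster algebra of a marked surface which has boundary or has genus zero. We study the remaining surfaces, the closed ones of positive genus, with arbitrary coefficients. In every genus, we show that a bangle or bracelet lies in the cluster algebra as soon as it contains three arcs, or one arc joining different punctures. For at least two punctures, we determine exactly the ground rings over which bangles and bracelets are bases; with principal coefficients it suffices to invert one binomial. For one puncture, we obtain bases of all graded pieces except the one of degree two. On the torus we settle that piece too, which gives bases of the Markov cluster algebra.
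\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The search for good linear bases has accompanied cluster algebras since their definition by Fomin and Zelevinsky \cite{FZ1}. For the cluster algebra $\A$ of a marked surface $(S,M)$ \cite{FST,FT}, two candidates are the \emph{bangles} $\Bc$ and the \emph{bracelets} $\B$. Both are indexed by collections of arcs and loops which do not cross each other.

Musiker, Schiffler, and Williams proved that these sets are bases for unpunctured surfaces with at least two marked points, and proposed an extension to punctured surfaces \cite{MSW}. The case of one marked point is due to \c{C}anak\c{c}\i, Lee, and Schiffler \cite{CLS}. Banaian, Kang, and Kelley established skein relations for tagged arcs with principal coefficients, and deduced that $\Bc$ and $\B$ are bases of $\A$ if $S$ has boundary or has genus zero \cite[Theorems 1 and 2]{BKK}. Related results appear in \cite{GLW,MQ,Ts}.

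For closed surfaces of positive genus, the known positive results concern larger algebras. Mandel and Qin showed that the bracelets are a basis of the tagged skein algebra \cite{MQ}. Li identified this algebra with the coefficient-free upper cluster algebra when $|M|\geq2$ \cite{Li}. The known results on $\A$ itself are negative. Without coefficients, it differs from the upper cluster algebra and is not finitely generated over $\Z$, by work of Berenstein, Fomin, and Zelevinsky \cite{BFZ}, Ladkani \cite{Lad}, and Moon and Wong \cite{MoW}. We know of no earlier description of a basis of $\A$ for any of these surfaces. Our aim is to find out how much of $\Bc$ and $\B$ lies in $\A$.

Throughout, $S$ is closed of genus $g\geq1$, and $\A$ has coefficients in an arbitrary semifield $\PP$. We write $\Sk$ for the $\Z\PP$-span of $\Bc$, which is an algebra containing $\A$. If $|M|=1$, all arcs are understood to be plain. Our first theorem says that $\A$ contains a large ideal of $\Sk$.

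\begin{theorem}\label{thm:main}
Let $\gamma_1,\dots,\gamma_d$ be tagged arcs, which may cross or coincide. Then
\[
x_{\gamma_1}\cdots x_{\gamma_d}\,\Sk\subseteq\A
\]
in each of the following cases.
\begin{enumerate}
\item At least two different punctures occur among the endpoints of the $\gamma_i$.
\item All ends lie at one puncture and have the same tag, and $d\geq3$.
\item All ends lie at one puncture and have the same tag, $d=2$, and $g=1$.
\end{enumerate}
In particular, $\A$ contains every bangle and every bracelet with at least three arcs, counted with multiplicity. If $g=1$, two arcs suffice.
\end{theorem}

The number three does not depend on the genus or on the number of loops. For $|M|=1$ one arc is not enough, so part 3 is optimal.

Next we decide when $\Bc$ and $\B$ are bases. Fix an ideal triangulation $T$ without self-folded triangles, with coefficients $y_\tau\in\PP$. For $q\in M$, let $Y_q$ be the product of the $y_\tau$ over all ends at $q$ of arcs $\tau\in T$. A \emph{ground ring} is a ring $R$ between $\Z\PP$ and its fraction field, and $\A_R$ is the $R$-algebra generated by the cluster variables.

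\begin{theorem}\label{thm:bases}
Let $R$ be a ground ring. The set $\Bc$, or equivalently $\B$, is a basis of $\A_R$ if and only if $|M|\geq2$ and the elements $1-Y_q$, for $q\in M$, generate the unit ideal of $R$.

In particular, with principal coefficients and $|M|\geq2$, both sets are bases of $\A[(1-Y_q)^{-1}]$ for any single puncture $q$.
\end{theorem}

When $|M|=1$, counting arcs gives gradings $\A=\bigoplus\A_d$ and $\Sk=\bigoplus\Sk_d$. The piece $\A_0$ has basis $\{1\}$, and the cluster variables are a basis of $\A_1$.

\begin{theorem}\label{thm:once}
Let $|M|=1$. For every $d\geq3$, the bangles with $d$ arcs form a basis of $\A_d$, as do the bracelets with $d$ arcs. If $g=1$, this also holds for $d=2$. Thus the Markov cluster algebra, with any coefficients, has a basis consisting of $1$, the cluster variables, and all bangles (or all bracelets) with at least two arcs.
\end{theorem}

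\begin{remark}
We expect two arcs to suffice in every genus, but we have not proved this. For $g\geq2$ and $|M|=1$, the piece $\A_2$ therefore remains undetermined; see Section \ref{subsec:two}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The description of arcs and loops by determinants and traces comes from \cite{FG,FT,MW}. Producing a loop inside $\A$ by resolving a well-chosen product of arcs is the method of \cite{MSW,CLS}; our contribution is to produce arbitrarily many loops from a bounded number of arcs. Relation \eqref{eq:tags} is a form of the relation for incompatible tags in \cite{BKK,MQ}. For $R=\Z\PP$, the negative part of Theorem \ref{thm:bases} can also be deduced from \cite{Lad,MoW}, and degenerations that fill in punctures are used in \cite{Li}.
\end{remark}

Section \ref{sec:background} fixes notation, and Section \ref{sec:det} derives the skein relations in the form we need. The next three sections treat arcs with distinct endpoints (Section \ref{sec:distinct}), nonseparating loops (Section \ref{sec:handles}), and nested loops (Section \ref{sec:nested}). The three theorems are deduced in Section \ref{sec:implications}.

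\section{Cluster Algebras from Closed Surfaces}\label{sec:background}

We follow \cite{FST,FT} for tagged arcs and their compatibility. Cluster variables correspond to tagged arcs, or to plain arcs if $|M|=1$. A \emph{loop} is a closed curve in $S\setminus M$. It is \emph{essential} if it is simple and bounds no disk with at most one puncture. An arc with both endpoints at $p$ is \emph{based at $p$}.

For a tagged arc $\gamma$, let $x_\gamma$ be the Laurent expansion of its cluster variable with principal coefficients at $T$. For an essential loop $\xi$, let $x_\xi$ be the band graph polynomial of \cite{MSW}. We use the same symbols after evaluating at $y_\tau\in\PP$. By \cite[Theorem 3.7]{FZ4}, the cluster variables of $\A$ are the $x_\gamma$ up to factors in $\PP$.

\begin{definition}[\cite{MSW}]
A \emph{bangle} is a product $\prod_{c\in C}x_c$, where $C$ is a finite multiset of pairwise compatible tagged arcs and essential loops, no two of which cross. The corresponding \emph{bracelet} is obtained by replacing each maximal power $x_\xi^k$ of a loop by the polynomial of the curve which runs $k$ times around $\xi$.
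\end{definition}

That polynomial is monic of degree $k$ in $x_\xi$ \cite[Proposition 4.2]{MSW}. Hence the bangles and the bracelets with a given multiset of arcs are related by a unitriangular matrix. It therefore suffices to prove our theorems for bangles.

\begin{theorem}[{\cite[Section 1.2]{MQ}}]\label{thm:MQ}
If all $y_\tau$ equal $1$, the bracelets are linearly independent over $\Z$.
\end{theorem}

It follows that $\Bc$ is linearly independent over every ground ring. Indeed, the matrix of Laurent coefficients of finitely many bangles has a maximal minor which is nonzero under $\PP\to\{1\}$. This minor is then nonzero in the domain $\Z\PP$.

\section{Determinant Formula}\label{sec:det}

Until Section \ref{sec:implications}, the $y_\tau$ are indeterminates, and $\A$ and $\Sk$ are taken over $\kk=\Z[y_\tau^{\pm1/2}]$. Nothing is lost by this. Suppose an element of $\Z[x_\tau^{\pm1},y_\tau^{\pm1}]$ is a $\kk$-linear combination of other such elements. Discarding the monomials with a nonintegral exponent gives a combination over $\Z[y_\tau^{\pm1}]$, which can be evaluated in any $\PP$.

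We write $f\doteq f_1+\dots+f_k$ if $f=\sum c_if_i$ for some units $c_i\in\kk^\times$.

\subsection{Decorated local systems}

\begin{definition}
Fix units $\mu_q\in\kk^\times$ for $q\in M$. A \emph{decorated local system} over a commutative $\kk$-algebra $K$ is an $SL_2(K)$-local system on $S\setminus M$, together with vectors $u_q,w_q$ in a fiber near each puncture $q$, such that the monodromy around $q$ is
\begin{equation}\label{eq:C}
C_qz=\mu_qz+[u_q,z]\,w_q.
\end{equation}
Here $[\ ,\ ]$ is the determinant on the fiber $K^2$.
\end{definition}

We will constantly use the identities
\begin{equation}\label{eq:plucker}
[a,b][c,d]=[a,c][b,d]-[a,d][b,c],\qquad G+G^{-1}=\tr G\quad(G\in SL_2).
\end{equation}
Taking determinants in \eqref{eq:C} gives $[u_q,w_q]=\mu_q^{-1}-\mu_q$. By \eqref{eq:plucker}, we then also have
\begin{equation}\label{eq:Csym}
C_qz=\mu_q^{-1}z+[w_q,z]\,u_q.
\end{equation}
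So if $(z_0,z_1)$ is $(u_q,w_q)$ in either order and $C=C_q^{\pm1}$, then
\begin{equation}\label{eq:Cgen}
Cz=\nu z\pm[z_0,z]\,z_1,
\end{equation}
where $\nu=\mu_q^{\pm1}$ is the eigenvalue of $C$ on $z_0$.

A \emph{diagram} is a finite collection of immersed arcs and loops in general position, with a tag at each end of each arc. We allow contractible curves and, if $|M|\geq2$, arbitrary tags. Assign $u_q$ to each plain end at $q$ and $w_q$ to each notched end. The \emph{value} $\val{\gamma}$ of an arc is the determinant of its two vectors after parallel transport along $\gamma$. Since $u_q$ and $w_q$ are eigenvectors, this is a homotopy invariant up to $\kk^\times$. The value of a loop is the trace of its monodromy. The value of a diagram is the product of the values of its curves.

\begin{theorem}[{\cite[Theorem 15.6]{FT}, \cite[Section 5]{MW}}]\label{thm:FT}
There is a decorated local system over a field containing $\kk[x_\tau^{\pm1}]$, with $\mu_q^2=Y_q^{\pm1}$, such that $x_c\doteq\val{c}$ for every tagged arc and every essential loop $c$.
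\end{theorem}

The cited results are phrased in terms of hyperbolic geometry, so we recall the translation; see also \cite{PRS}. Positive values of the $x_\tau$ and $y_\tau$ determine a hyperbolic surface in which $q$ is opened to a geodesic of length $|\log Y_q|$. Up to monomials in the $y_\tau^{1/2}$, the $x_\gamma$ are lambda lengths and the $x_\xi$ are absolute values of traces. A lambda length is the absolute value of the determinant of two vectors representing horocycles.

The horocycles for plain and notched ends at $q$ sit at the two fixed points of $C_q$. Hence $C_q-\mu_q$ is a multiple of $[u_q,\cdot\,]w_q$. The lambda length of a monogon around $q$ is the product of those of its two tagged radii. So this multiple is a unit, and we absorb it into $w_q$. If $|M|=1$, we simply define $w_q$ by \eqref{eq:C}. For the field, take quotients of real analytic functions on a small ball of parameters where all $Y_q\neq1$.

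From now on, the $\mu_q$ are those of Theorem \ref{thm:FT}. Values refer to its local system unless we say otherwise.

\subsection{Skein relations}

Suppose three diagrams agree outside a disk, and inside it join four boundary points in the three possible ways. By \eqref{eq:plucker}, their values satisfy a linear relation with unit coefficients. We call this the \emph{skein relation}. From \eqref{eq:C} we also obtain
\begin{equation}\label{eq:tags}
\begin{aligned}
[u_q,z][z',w_q]&=[z',C_qz]-\mu_q[z',z],\\
[u_q,Gw_q]&=\tr(GC_q)-\mu_q\tr G.
\end{aligned}
\end{equation}

A simple loop which is not essential has its value in $\kk$. Now consider an embedded arc based at $p$ with equal tags. If it is contractible, its value is $0$. If it bounds a once-punctured monogon, then by \eqref{eq:C} its value is, up to a unit, the product of the values of the two tagged radii. Otherwise it is a tagged arc. In all three cases its value lies in $\A$.

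\begin{lemma}\label{lem:span}
For any decorated local system, the value of every diagram is a $\kk$-linear combination of values of the collections which index $\Bc$. In particular, $\Sk$ is an algebra, and it contains the value of every diagram.
\end{lemma}

\begin{proof}
If two ends at one puncture have different tags, \eqref{eq:tags} reduces the number of ends. So we may assume that the tags agree at each puncture. Now resolve all crossings, remove the inessential loops and the terms with a contractible arc, and replace each once-punctured monogon by its two radii. What remains is a compatible collection.
\end{proof}

\begin{lemma}\label{lem:universal}
Every decorated local system over a $\kk$-algebra $K'$ defines a $\kk$-algebra homomorphism $\Sk\to K'$ which sends each $x_c$ to a unit multiple of the value of $c$ in that system.
\end{lemma}

\begin{proof}
Let $K_0$ be the $\kk$-algebra generated by the entries of the monodromy matrices and of the vectors $u_q,w_q$, subject only to the defining relations of a decorated local system. By Lemma \ref{lem:span}, the values in $K_0$ of the compatible collections span a subalgebra. Theorem \ref{thm:FT} maps this spanning set to unit multiples of the elements of $\Bc$, which are linearly independent. So the subalgebra is isomorphic to $\Sk$. Compose with the map $K_0\to K'$.
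\end{proof}

\subsection{Format of proofs}

Let
\[
\cond=\{f\in\Sk: f\Sk\subseteq\A\}.
\]
This is an ideal of $\Sk$ contained in $\A$. Since $\Sk$ is generated over $\A$ by loops, $f$ lies in $\cond$ as soon as $f\val{L}\in\A$ for every collection $L$ of loops. In each case, $f$ will be a product of arcs, and we first resolve all crossings in $f\val{L}$. This does not change the ends or their tags. It then remains to remove the loops from a diagram without crossings.

The basic move is the following consequence of \eqref{eq:plucker}. If an embedded arc $\gamma$ crosses a simple loop $\xi$ exactly once, then
\begin{equation}\label{eq:twist}
\val{\xi}\val{\gamma}\doteq\val{\gamma_+}+\val{\gamma_-},
\end{equation}
where $\gamma_\pm$ are the images of $\gamma$ under the two Dehn twists along $\xi$.

\section{Arcs with Distinct Endpoints}\label{sec:distinct}

\begin{prop}\label{prop:distinct}
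Let $\gamma$ be an arc from $p$ to $q\neq p$, with any tags and possibly with self-crossings. Then $\val{\gamma}\in\cond$.
\end{prop}

\begin{proof}
After resolving crossings, we must show that $\val{\gamma}\val{L}\in\A$ when $\gamma$ is embedded and $L$ consists of disjoint simple loops avoiding $\gamma$. We use induction on $|L|$. The case $L=\emptyset$ is clear.

Choose $\xi\in L$ and an embedded path from $q$ to $\xi$ whose interior avoids $\gamma\cup L\cup M$. Let $\lambda$ be the embedded arc based at $q$ which follows this path, goes around $\xi$, and returns. Give both its ends the tag of $\gamma$ at $q$. Let $\xi'$ be the loop obtained by pushing $\xi$ along the path and across $q$. It crosses $\gamma$ once.

Work in a fiber on $\gamma$ near $q$. The monodromy of $\xi'$, reached along $\gamma$, has the form $H=GC$, where $G$ is the monodromy along $\lambda$ and $C=C_q^{\pm1}$. Let $z_0$ be the vector of $\gamma$ at $q$, and let $z_1$ be the other vector at $q$. By \eqref{eq:Cgen},
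\[
Hz_0=\nu Gz_0,\qquad H^{-1}z_0=\nu^{-1}G^{-1}z_0\pm[z_0,G^{-1}z_0]\,z_1.
\]
Therefore
\[
(\tr G)\,z_0=\nu^{-1}Hz_0+\nu H^{-1}z_0\mp\nu\,[z_0,G^{-1}z_0]\,z_1.
\]
Taking the determinant with the vector that comes from $p$ along $\gamma$ gives
\[
\val{\xi}\val{\gamma}\doteq\val{\gamma_+}+\val{\gamma_-}+\val{\lambda}\val{\gamma^*}.
\]
Here $\gamma_\pm$ are the twists of $\gamma$ along $\xi'$, and $\gamma^*$ is $\gamma$ with its tag at $q$ changed. These three arcs are embedded, join $p$ to $q$, and avoid $L\setminus\{\xi\}$. Since $\val{\lambda}\in\A$, the induction hypothesis finishes the proof.
\end{proof}

\begin{cor}\label{cor:push}
Let $\gamma$ be an arc based at $p$.
\begin{enumerate}
\item If $\gamma'$ is an arc based at $q\neq p$, with any tags, then $\val{\gamma}\val{\gamma'}\in\cond$.
\item If two loops $\xi,\xi'$ are homotopic in $S\setminus\{p\}$, then $\val{\gamma}\val{\xi}\doteq\val{\gamma}\val{\xi'}$ modulo $\cond$.
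\end{enumerate}
\end{cor}

\begin{proof}
For part 1, transport the four vectors to one fiber. Then \eqref{eq:plucker} writes $\val{\gamma}\val{\gamma'}$ in terms of arcs from $p$ to $q$. For part 2, it suffices to push $\xi$ across one puncture $q\neq p$. By \eqref{eq:tags}, $\val{\xi'}\doteq\val{\xi}+\val{\gamma'}$ for an arc $\gamma'$ based at $q$, and part 1 applies.
\end{proof}

\section{Nonseparating Loops}\label{sec:handles}

In this section and the next, all arcs are based at one puncture $p$, and all ends carry one fixed tag. Let $V\subseteq\A$ be the $\kk$-span of the values of the embedded arcs of this kind. Let $V^d$ be the span of the products of $d$ elements of $V$.

A \emph{handle system} is a possibly empty set $a=\{a_1,\dots,a_r\}$ of disjoint simple loops with connected complement. We write $\kk[a]$ for the algebra generated by the $\val{a_i}$.

\begin{prop}\label{prop:handles}
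Let $\beta,\beta'$ be embedded arcs which cross neither each other nor a handle system $a$. Then $\kk[a]\val{\beta}\val{\beta'}\subseteq V^2$.
\end{prop}

We will reconnect $\beta$ and $\beta'$ along a path which crosses every $a_i$ once. The following lemma deals with handles which such a path cannot reach. A \emph{tail} is an embedded path from $p$ to a point $*\notin M$. We identify a tail with the vector at $*$ obtained by transport along it. For example, any point $*$ of $\beta$ divides $\beta$ into two tails whose determinant is $\val{\beta}$.

\begin{lemma}\label{lem:finger}
In the setting of Proposition \ref{prop:handles}, let $*$ be a point of $\beta$. Let $h$ be an embedded path with both endpoints on the same side of $\beta$ and with interior in a component $X$ of $S\setminus(\beta\cup\beta')$. Suppose $h$ crosses every $a_i\subset X$ exactly once. Then $\val{\beta}$ is a $\kk$-linear combination of determinants of pairs of tails such that each tail has interior in $X$, reaches $*$ from the given side, and crosses every $a_i\subset X$ exactly once.
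\end{lemma}

\begin{proof}
We may assume that $X$ contains a handle. Let $a_1$ be the last one crossed by $h$. Take a thin disk along the given side of $\beta$, and extend it along the final part of $h$ to just beyond the crossing with $a_1$. The boundary of this disk contains, in cyclic order, points
\[
0,\ 1,\ 2,\ 3,\ 4,\ 5,\ *.
\]
Here $0$ and $5$ are the ends of $\beta$, the rest of $h$ runs outside the disk from $1$ to $3$, and the rest of $a_1$ runs outside the disk from $2$ to $4$.

Trivialize the local system on the disk. Let $z,z'$ be the vectors at $0,5$, and let $P,G$ be the transports along the outside paths $1\to3$ and $2\to4$. Then
\[
[z,z']=[G^{-1}Pz,\,PG^{-1}z']+[G^{-1}Pz,\,P^{-1}G^{-1}z']-[Pz,\,P^{-1}z'].
\]
Indeed, the first two terms add up to $(\tr P)[Pz,z']=[Pz,Pz']+[Pz,P^{-1}z']$. The five vectors on the right come from paths which meet the disk in the following chords.
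\[
\begin{array}{c|c|c|c|c}
Pz&G^{-1}Pz&P^{-1}z'&PG^{-1}z'&P^{-1}G^{-1}z'\\\hline
01,\ 3*&01,\ 34,\ 2*&53,\ 1*&54,\ 21,\ 3*&54,\ 23,\ 1*
\end{array}
\]
In each column the chords are disjoint, so these paths are tails. Each follows the outside part of $h$ once, and so crosses each handle of $X$ other than $a_1$ once. Inside the disk, $a_1$ separates $3$ from $0,1,5,*$, and each path visits $3$ once. If we draw the paths beside the outside part of $a_1$, on the side facing $1$ and $5$, each also crosses $a_1$ exactly once.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:handles}]
Let $V_a\subseteq V$ be spanned by the embedded arcs which cross every $a_i$ exactly once. By \eqref{eq:twist}, $V_a$ is a $\kk[a]$-module. So it suffices to show that $\val{\beta}\val{\beta'}\in V_aV_a$.

Cut $S$ along $\beta$, $\beta'$, and $a$. Let $\Gamma$ be the graph whose vertices are the pieces and whose edges are the $a_i$. Its components correspond to those of $S\setminus(\beta\cup\beta')$. Some piece $Q_0$ lies along a side of $\beta$ and a side of $\beta'$, because some end of $\beta$ is adjacent to an end of $\beta'$ at $p$. Let $Q_1$ and $Q_2$ be the pieces on the other sides of $\beta$ and $\beta'$. These three pieces may coincide. There are no others, since $S\setminus a$ is connected.

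Thus $\Gamma$ has zero or two vertices of odd degree. If it has none, take an Euler circuit of the component of $Q_0$, based at $Q_0$. If it has two, take an Euler trail of their common component. In either case, the trail can be read as starting at a side of $\beta$ and ending at a side of $\beta'$. Every other component of $\Gamma$ meets one of the two opposite sides, and has an Euler circuit based there.

These trails can be drawn as embedded paths. Indeed, in each piece we need disjoint segments joining prescribed parts of the boundary. If the trail is nonempty, each segment has an end on a handle circle which no other end uses. Cutting along such a segment does not disconnect the piece, so the segments can be drawn one after another.

Let $h_0$ be the resulting path from a point $*\in\beta$ to a point $*'\in\beta'$. Write $\val{\beta}$ as a combination of determinants $[\eta,\eta']$ of tails ending at $*$. To do so, use Lemma \ref{lem:finger} if a circuit was based at the opposite side of $\beta$, and use the two halves of $\beta$ otherwise. In the same way, write $\val{\beta'}$ in terms of determinants $[\zeta,\zeta']$ of tails ending at $*'$. After transport along $h_0$,
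\[
[\eta,\eta'][\zeta,\zeta']=[\eta,\zeta][\eta',\zeta']-[\eta,\zeta'][\eta',\zeta].
\]
Each determinant on the right is the value of an arc made of a tail, the path $h_0$, and another tail. These three parts have disjoint interiors, and together they cross every $a_i$ once. So each determinant lies in $V_a$.
\end{proof}

\section{Nested Loops}\label{sec:nested}

Fix a handle system $a$. Cut $S$ along $a$ and collapse each new boundary circle to a point, to obtain a closed surface $\widehat S$. These $2r$ points and the punctures other than $p$ are called \emph{holes}. In this section, all diagrams avoid $a$ and are drawn on $\widehat S$.

A simple loop $c$ is \emph{planar} if it bounds a disk in $\widehat S\setminus\{p\}$. We write $|c|$ for the number of holes in this disk. If $|c|\leq1$, then $\val{c}\in\kk[a]$.

\begin{prop}\label{prop:nested}
Let $b$ be a diagram without crossings which consists of three arcs and any number of planar loops. Then $\val{b}\in V^3$.
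\end{prop}

Let $W$ be the $\kk[a]$-span of the products $\val{\alpha}\val{\beta}\val{\beta'}$, where the three arcs are embedded and avoid $a$, and $\beta$ does not cross $\beta'$. Proposition \ref{prop:handles} gives $W\subseteq V^3$. We will show that $\val{b}\in W$.

Put
\[
\kappa(b)=\sum|c|,\qquad\sigma(b)=\sum|c|^2,
\]
where both sums run over the loops of $b$ with $|c|\geq2$. Call $b'$ \emph{simpler} than $b$ if $\kappa(b')<\kappa(b)$, or if $\kappa(b')=\kappa(b)$ and $\sigma(b')>\sigma(b)$. Since $\sigma\leq\kappa^2$, we can use induction on this order. Loops with $|c|\leq1$ can be factored out, and a diagram without loops lies in $W$. So we assume that $b$ has loops and that all of them have $|c|\geq2$.

\subsection{Bands}

There is a closed disk $\Delta\subset\widehat S\setminus\{p\}$ which contains all loops of $b$ and meets each arc in one chord. To find it, choose in each complementary region of the arcs a disk containing the loops there. Join these disks by thin strips, following a spanning tree of the dual graph of the arcs. Then push a finger across each remaining arc.

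An \emph{ear} is a part of $\Delta$ which is cut off by one chord and contains no other chord. Name the chords $\gamma_1,\gamma_2,\gamma_3$ so that $\gamma_1$ and $\gamma_2$ cut off ears. Then $\gamma_3$ either separates $\gamma_1$ from $\gamma_2$ or cuts off a third ear.

A \emph{band} is an embedded segment in $\Delta$ which avoids the holes and meets $b$ exactly in its two endpoints, called \emph{feet}. At a band we can change $b$ by a \emph{surgery} or by a \emph{crossing}, as in Figure \ref{fig:band}. The three diagrams satisfy the skein relation.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.9]
\draw[red] (-0.9,1)--(0,1); \draw[blue] (0,1)--(0.9,1);
\draw[blue] (-0.9,0)--(0,0); \draw[red] (0,0)--(0.9,0);
\draw[dashed] (0,0)--(0,1);
\node at (0,-0.6) {band};
\begin{scope}[xshift=2.8cm]
\draw (-0.9,1)--(-0.15,1)--(-0.15,0)--(-0.9,0);
\draw (0.9,1)--(0.15,1)--(0.15,0)--(0.9,0);
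\node at (0,-0.6) {surgery};
\end{scope}
\begin{scope}[xshift=5.6cm]
\draw[red] (-0.9,1)--(-0.2,1)--(0.2,0)--(0.9,0);
\draw[blue] (0.9,1)--(0.2,1)--(-0.2,0)--(-0.9,0);
\node at (0,-0.6) {crossing};
\end{scope}
\begin{scope}[xshift=9cm,yshift=0.5cm]
\draw[blue] (0.6,0) arc (0:90:0.6);
\draw[red] (0,0.6) arc (90:180:0.6);
\draw[blue] (-0.6,0) arc (180:270:0.6);
\draw[red] (0,-0.6) arc (270:360:0.6);
\draw[dashed] (-1.3,0)--(-0.6,0) (0.6,0)--(1.3,0) (0,-0.6)--(0,0.6);
\fill (0.3,0) circle (1.3pt) (-0.3,0.15) circle (1.3pt) (-0.3,-0.15) circle (1.3pt);
\node at (0,-1.1) {innermost loop};
\end{scope}
\end{tikzpicture}
\caption{The two operations at a band, and the four feet on an innermost loop.}
\label{fig:band}
\end{figure}

Consider the inside of a loop, or one of the four parts into which the chords cut $\Delta$. List the outermost loops in it as $c_1,\dots,c_k$, with
\begin{equation}\label{eq:order}
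|c_1|\leq\dots\leq|c_k|.
\end{equation}
A \emph{chain} from $e$ to $e'$ in this region consists of $k+1$ disjoint bands joining the consecutive members of $e,c_1,\dots,c_k,e'$. We choose pairwise disjoint bands as follows.
\begin{enumerate}
\item Inside each loop $c$ which is not innermost, take a chain from $c$ to $c$.
\item Inside each innermost loop, take one band which separates a single hole from the others. We call it a \emph{lasso}.
\item In each ear which contains a loop, take a chain from the chord to itself. This chain and the chord enclose a region, the \emph{pocket}. Choose the chain so that the pocket contains no hole.
\item If $\gamma_3$ separates, take chains from $\gamma_1$ to $\gamma_3$ and from $\gamma_3$ to $\gamma_2$. If $\gamma_3$ cuts off an ear with loops, take a chain from $\gamma_1$ to $\gamma_3$ and one band from $\gamma_3$ to $\gamma_2$. If it cuts off an ear without loops, take a chain from $\gamma_1$ to $\gamma_2$.
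\end{enumerate}
Every loop now has two inner and two outer feet. Each of $\gamma_1,\gamma_2$ has one or three feet, and $\gamma_3$ has zero, two, or four.

Slide the feet so that \emph{along every loop and every chord, consecutive feet lie on opposite sides}. A lasso then divides its loop into two halves with one outer foot each. We arrange that the half around the single hole carries the band to the \emph{next} member of the chain.

A band joining two chords is called a \emph{link}. Let $E$ be the set of all other bands. Let $b^\times$ be the diagram with a crossing at every band of $E$. For $I\subseteq E$, let $b_I$ be obtained from $b$ by surgery at the bands of $I$. Resolving the crossings gives
\begin{equation}\label{eq:states}
\val{b^\times}\doteq\sum_{I\subseteq E}\val{b_I},\qquad b_\emptyset=b.
\end{equation}
Each $b_I$ has three arcs and no crossings. Its loops lie in $\Delta$, so they are planar. Proposition \ref{prop:nested} therefore follows by induction from \eqref{eq:states} and the next two lemmas.

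\subsection{The diagram with crossings}

\begin{lemma}\label{lem:color}
We have $\val{b^\times}\in W$.
\end{lemma}

\begin{proof}
Apply the skein relation at each link. This writes $\val{b^\times}$ in terms of diagrams which have a crossing or a surgery at every link. Suppose first that every link has a crossing.

The feet divide $b$ into segments. At each foot, look along the band toward the curve, and color the segment on the left red and the segment on the right blue. This is consistent because consecutive feet lie on opposite sides. Each crossing joins red to red and blue to blue, so neither color crosses itself.

On a loop, the two red segments match the two outer feet with the two inner feet, and so do the blue segments. By induction from the innermost loops, each color therefore enters a loop at one outer foot, runs through all its segments on and inside the loop, and leaves at the other outer foot.

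Similarly, on $\gamma_1$ each color starts at $p$, runs through the chain in the ear if there is one, and leaves by the remaining foot. The same holds on $\gamma_2$.

If $\gamma_3$ has no feet, each color is a single arc, and the third arc crosses neither. Otherwise, $\gamma_3$ has an even number of feet, so the two segments of this arc which end at $p$ have the same color. If we joined them to each other, each color would pass through $\gamma_3$ as it passes through a loop, and would form a single arc. So one color forms an embedded arc, and the other forms two disjoint embedded arcs. In both cases the value lies in $W$.

Finally, a surgery at a link joins red to blue. A link is the only band between the part of the diagram on its $\gamma_1$ side and the part on its $\gamma_2$ side. After exchanging the colors on one of these parts, the same argument applies.
\end{proof}

\subsection{The remaining terms}

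\begin{lemma}\label{lem:simpler}
If $I\neq\emptyset$, then $b_I$ is simpler than $b$.
\end{lemma}

\begin{proof}
The \emph{depth} of a point with respect to a diagram is the number of loops around it. Thus $\kappa(b)$ is the sum of the depths of the holes in $b$, and $\kappa(b_I)$ is at most the corresponding sum for $b_I$. The depth of a point of $\Delta$ is at most the number of times a path from it to $\partial\Delta$ crosses loops.

The diagram $b$ and the bands of $E$ cut $\Delta$ into \emph{cells}. Every cell of depth zero which is not a pocket meets $\partial\Delta$. Each loop has two cells just inside it and two just outside it. Since the feet alternate, both inner cells are adjacent across the loop to both outer cells. At most one of the outer cells is a pocket.

So a cell of depth $j$ which is not a pocket is joined to $\partial\Delta$ by a path which avoids the bands of $E$ and crosses $b$ exactly $j$ times. Pockets contain no holes. Hence no hole is deeper in $b_I$ than in $b$.

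\medskip
\textbf{Case i) $I$ contains the first or last band of a chain.}

This band joins a loop $c$ to the loop immediately around it, or to a chord. Let $j$ be the depth of the band. Let $Q$ be the cell inside $c$ behind the foot on $c$, and let $Q'$ be the cell behind the other foot.

Some hole inside $c$ can reach $Q$ by a path which avoids the bands and crosses loops only outward. If $c$ is innermost, this is because both its cells contain holes. Otherwise, take a hole in a loop inside $c$ and use the adjacency noted above. In $b_I$, the path continues along the surgered band from $Q$ to $Q'$ without any crossing. Since $Q$ has depth $j+1$, it suffices to reach $\partial\Delta$ from $Q'$ while crossing loops of $b_I$ at most $j$ times. The depth of the hole then drops, and $\kappa(b_I)<\kappa(b)$.

If $j\geq1$, then $Q'$ has depth $j-1$. At most one extra crossing is needed, across a chord, in case $Q'$ is a pocket. If $j=0$ and $Q'$ is not a pocket, no crossing is needed.

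Suppose $j=0$ and $Q'$ is a pocket. By alternation, one of the two extreme feet on its chord belongs to a band $e$ in the ear. If $e\in I$, we use $e$ as our band instead, since the cell behind that foot is not a pocket. If $e\notin I$, the two segments at that foot remain joined in $b_I$. One of them ends at $p$, so both belong to an arc. The other one borders $Q'$. We leave the pocket across it and reach $\partial\Delta$ without crossing a loop.

\medskip
\textbf{Case ii) $I$ consists of lassos and of bands $c_ic_{i+1}$ within chains.}

The arcs are unchanged, and we can treat the loops $c_1,\dots,c_k$ of each chain separately. Put $n_i=|c_i|$. Surgery at the lasso of $c_i$ splits $c_i$ into two loops, one of them around a single hole. Surgery at $c_ic_{i+1}$ merges two loops which lie side by side. So the holes inside $c_1,\dots,c_k$ are regrouped into blocks, each enclosed by one new loop.

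If some block is a single hole, then $\kappa(b_I)<\kappa(b)$. Otherwise $\kappa(b_I)=\kappa(b)$, and we compare $\sigma$. Put $t_i=1$ if $c_i$ has a lasso in $I$, put $t_i=0$ otherwise, and put $t_0=0$. If $t_i=1$, the single hole must be merged with the next loop, so $i<k$ and $c_ic_{i+1}\in I$. The blocks therefore arise from blocks of sizes $n_i'=n_i+t_{i-1}-t_i\geq1$ by merging across those bands $c_ic_{i+1}\in I$ with $t_i=0$. We have
\[
\sum_{i=1}^k(n_i')^2-\sum_{i=1}^kn_i^2=2\sum_{i=1}^{k-1}t_i(n_{i+1}-n_i)+\sum_{i=1}^k(t_{i-1}-t_i)^2.
\]
By \eqref{eq:order} this is nonnegative, and it is positive if some $t_i=1$. Each merger also increases the sum of squares. Since $I\neq\emptyset$, we conclude that $\sigma(b_I)>\sigma(b)$.
\end{proof}

\section{Implications}\label{sec:implications}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As explained in Section \ref{sec:det}, we may work over $\kk$. Part 1 follows from Proposition \ref{prop:distinct} and Corollary \ref{cor:push}(1).

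For part 2, we may take $d=3$. We must show that $\val{b}\in\A$ for a diagram $b$ without crossings, consisting of three arcs based at $p$ with one common tag and a collection $L$ of loops. Choose a spanning tree in the dual graph of $L$. Let $a$ consist of
\begin{itemize}
\item a nearby parallel copy of each loop of $L$ outside the tree, and
\item in each component of $S\setminus L$ which does not contain $p$, disjoint loops which cut it to a connected surface of genus zero.
\end{itemize}
Then $a$ is a handle system disjoint from $b$. In $\widehat S$, each loop outside the tree surrounds a single hole. Each loop in the tree separates $\widehat S$, and its side without $p$ is a union of genus zero pieces glued along a tree, hence a disk. So all loops of $b$ are planar, and Proposition \ref{prop:nested} gives $\val{b}\in V^3\subseteq\A$.

For part 3, let $b$ be such a diagram with two arcs on the torus. In $S\setminus\{p\}$, each separating loop of $b$ is contractible or homotopic to a small loop around $p$. The nonseparating loops of $b$, if there are any, are all homotopic in $S\setminus\{p\}$ to one of them, say $a_1$. By Corollary \ref{cor:push}(2), modulo $\cond$ we may replace the product of the loops by an element of $\kk[a_1]$. Now Proposition \ref{prop:handles} applies.

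The last assertion follows because compatible arcs based at one puncture have the same tag.
\end{proof}

\subsection{Bangles and Bracelets}

\begin{proof}[Proof of Theorem \ref{thm:once}]
Let $\Sk_d$ be the span of the bangles with $d$ arcs. The skein relation preserves the number of arcs, and there are no once-punctured monogons. So $\Sk=\bigoplus\Sk_d$ is a graded algebra, and $\A$ is a graded subalgebra generated in degree one. Theorem \ref{thm:main} gives $\A_d=\Sk_d$ for $d\geq3$, and for $d=2$ if $g=1$.
\end{proof}

\begin{prop}\label{prop:power}
If $|M|\geq2$, then for every puncture $p$ some power of $1-Y_p$ lies in $\cond$.
\end{prop}

\begin{proof}
We work over $\kk$. Let $J\subseteq\Sk$ be the ideal generated by the values of all arcs with distinct endpoints and all plain arcs based at $p$, with self-crossings allowed. By resolving crossings, we see that tagged arcs of these two kinds already generate $J$. So $J^3\subseteq\cond$ by Theorem \ref{thm:main}. Put $t=[u_p,w_p]\doteq1-Y_p$. It suffices to show that the ring $\Lambda=(\Sk/J)[t^{-1}]$ is zero.

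For the monodromy $G$ of a closed path based near $p$, put
\[
\chi(G)=[Gu_p,w_p]/t\in\Lambda.
\]
This makes sense by Lemma \ref{lem:span}. By \eqref{eq:plucker},
\[
t\,[GHu_p,w_p]=[Gu_p,w_p][Hu_p,w_p]-[Hu_p,u_p][w_p,G^{-1}w_p].
\]
The last term lies in $J$, so $\chi$ is a homomorphism to the abelian group $\Lambda^\times$.

Clearly $\chi(C_p)=\mu_p$. For $q\neq p$, transport $C_q,u_q,w_q$ to the base point. Then \eqref{eq:C} gives $\chi(C_q)=\mu_q$, while \eqref{eq:Csym} gives $\chi(C_q)=\mu_q^{-1}$. Hence $\chi(C_q)^2=1$. The product of the loops around all punctures is a product of commutators, so $\mu_p^2=1$ in $\Lambda$. Thus the unit $t=\mu_p^{-1}-\mu_p$ vanishes, and $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bases}]
The set $\Bc$ is a basis of its $R$-span $\Sk_R$, so the question is whether $\A_R=\Sk_R$. If $|M|=1$, this fails, because loops have degree zero. Let $|M|\geq2$. If the $1-Y_q$ generate the unit ideal, then so do any powers of them, and Proposition \ref{prop:power} gives $\A_R=\Sk_R$.

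Otherwise, there is a homomorphism from $R$ to an algebraically closed field $F$ which sends every $Y_q$ to $1$. Choosing square roots makes $F$ a $\kk$-algebra in which $\mu_q=\pm1$. If $\A_R=\Sk_R$, then the $F$-algebra $\Sk\otimes_\kk F=\Sk_R\otimes_RF$ is generated by cluster variables. By Lemma \ref{lem:universal}, it is therefore enough to find a decorated local system over an $F$-algebra in which all tagged arcs have value zero, while some essential loop has a value outside $F$.

Use the presentation $\prod_{j=1}^gA_jB_jA_j^{-1}B_j^{-1}\prod_qC_q=1$ of $\pi_1(S\setminus M)$, and fix $p\in M$. Put $A_j=B_j=1$ for $j\geq2$. For $q\neq p$, put $u_q=w_q=0$, so that $C_q=\mu_q$.

\medskip
\textbf{Case i) $\prod_q\mu_q=1$ in $F$.}

Over $F[s^{\pm1}]$, take $u_p=w_p=0$, $A_1=\operatorname{diag}(s,s^{-1})$, and $B_1=1$. All arcs vanish, and $\tr A_1\notin F$.

\medskip
\textbf{Case ii) $\prod_q\mu_q=-1$ in $F$.}

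Work over $F[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$, and put $\epsilon=\epsilon_1\epsilon_2$. With $i^2=-1$, take
\[
A_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
B_1=\begin{pmatrix}-\epsilon&1\\-1&0\end{pmatrix},\quad
u_p=\begin{pmatrix}\epsilon_1\\0\end{pmatrix},\quad
w_p=\begin{pmatrix}2\mu_p\epsilon_2\\0\end{pmatrix}.
\]
Then
\[
A_1B_1A_1^{-1}B_1^{-1}=-\begin{pmatrix}1&-2\epsilon\\0&1\end{pmatrix},\qquad
C_p=\mu_p\begin{pmatrix}1&2\epsilon\\0&1\end{pmatrix},
\]
so the relation holds. A tagged arc with an end at some $q\neq p$ has value zero. A tagged arc based at $p$ has equal tags, so its value is a multiple of $\epsilon_1^2$ or $\epsilon_2^2$ and is also zero. However, $\tr B_1=-\epsilon\notin F$.
\end{proof}

\subsection{Two Arcs in Higher Genus}\label{subsec:two}

Theorem \ref{thm:main} falls one arc short of the following statement.

\begin{conj}
Part 3 of Theorem \ref{thm:main} holds in every genus. In particular, for $|M|=1$, the element $1$, the cluster variables, and the bangles with at least two arcs form a basis of $\A$.
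\end{conj}

Proposition \ref{prop:handles} shows, in every genus, that a bangle with two arcs lies in $\A$ if its distinct loops have connected complement. For other bangles, our proof needs the third arc. With only two arcs, the construction of Section \ref{sec:nested} produces a red and a blue arc which cross each other, whereas Proposition \ref{prop:handles} requires a disjoint pair.

\end{document}
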